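\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bO}{\mathrm O}
\newcommand{\cN}{\mathcal N}
\newcommand{\KT}[1]{\mathrm{K3}^{[#1]}}
\newcommand{\Kum}{\mathrm{Kum}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Mon}{Mon}
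\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title{On the largest finite groups of regular and birational automorphisms of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $2n\geq4$ we determine the largest order of a finite group of automorphisms, and of a finite group of birational automorphisms, of a hyperk\"ahler manifold of known deformation type. The groups are not required to be symplectic or to act trivially on the discriminant group. For $n\geq 3$, finite groups of automorphisms of these manifolds satisfy the Hurwitz-type inequality $|G|\leq 768\,\chi(\mathcal O_X)^4$, which is sharp exactly when all prime factors of $n+1$ are congruent to $1$ modulo $4$.
\end{abstract}

\section*{Introduction}

How large can a finite group acting on a hyperk\"ahler manifold of given dimension be? For K3 surfaces the answer is a theorem of Kond\=o \cite{Kon}, built on Mukai's list of symplectic groups \cite{Muk}: the largest order is $3840$. All finite actions on K3 surfaces have since been classified \cite{BHa,BHo}. For fourfolds of $\KT2$--type the largest order is $174960$, and it is reached by the variety of lines of the Fermat cubic \cite{HM19,CDQ,Waw}.\smallskip

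In higher dimension, the work on large groups has concentrated on symplectic actions. For the type $\KT n$, regular symplectic actions are governed by the Leech lattice \cite{Huy,Mon16,FWZa,FWZb}. Billi, Muller and Wawak \cite{BMW} classified the symplectic birational actions of $\KT3$--type which are \emph{stable}, that is, trivial on the discriminant group. They also showed that nonstable actions exist and are not covered by their method. Symplectic birational actions on O'Grady's manifolds are treated in \cite{GOV,MM}, and actions on manifolds of Kummer type are studied in \cite{MTW,DMMN}. To our knowledge, the opening question has not been answered in any dimension above four.\smallskip

We answer it in all dimensions for the four known deformation types $\KT n$, $\Kum_n$, OG6 and OG10. For $n\geq2$, let $A(n)$ and $B(n)$ be the largest orders of a finite subgroup of $\Aut(X)$ and of $\Bir(X)$ respectively, where $X$ ranges over the $2n$-dimensional hyperk\"ahler manifolds of known type. Let $\cN_3$, $\cN_4$ and $\cN_{15}$ be the sets of values taken at coprime integers $x,y$ by the respective forms
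\[x^2+xy+y^2,\qquad x^2+y^2,\qquad x^2+xy+4y^2.\]
For $N\geq3$, Table~\ref{tab:ab} defines two constants $a(N)$ and $b(N)$.

\begin{introthm}[Theorem~\ref{main}]\label{A}
We have $A(2)=174960$, $A(3)=120960$, and
\[A(n)=a(n+1)\,(n+1)^4\qquad\text{for } n\geq4.\]
We have $B(2)=174960$, $B(3)=1966080$, $B(5)=39191040$, $B(7)=1474560$, and
\[B(n)=b(n+1)\,(n+1)^4\qquad\text{for } n\notin\{2,3,5,7\}.\]
All these orders are attained on projective manifolds.
\end{introthm}

\begin{table}[ht]
\caption{The constants $a(N)$ and $b(N)$. In each column, use the first condition that holds.}\label{tab:ab}
\centering\medskip
\renewcommand\arraystretch{1.15}
\begin{tabular}{r|l|l}
Value & Condition for $a(N)$ & Condition for $b(N)$\\ \hline
1152 & $N=3$ & $N\in\{3,6\}$\\
768 & $N$ odd and $N\in\cN_4$ & $N\in\cN_4$\\
720 & never & $N=15$\\
576 & $N\in\cN_3$ & $N\in\cN_3\cup2\cN_3$\\
384 & $N$ odd & $4\nmid N$\\
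360 & $5\nmid N$ and $N\in\cN_{15}$ & $N\in\cN_{15}$\\
240 & $5\nmid N$ or $N\in\cN_4$ & $N\not\equiv0,\pm5\pmod{25}$\\
192 & never & always\\
120 & always &
\end{tabular}
\end{table}

Since $\chi(\mathcal O_X)=n+1$, this gives the analogue of Hurwitz's inequality stated in the abstract (Corollary~\ref{hurwitz}). A classification announced in \cite{EM} asserts that every hyperk\"ahler manifold with $b_2\geq5$ is of known type. We do not use it. Granting it, Theorem~\ref{A} applies to all such manifolds; we prove nothing about possible manifolds with $b_2\leq4$.\smallskip

The two general formulas come from the Kummer type, for which they hold for every $n\geq2$ (Theorem~\ref{kummer}). The exceptional values come from the other types, where the bounds do not depend on the dimension.

\begin{introthm}[Theorems~\ref{k3n}, \ref{og6} and \ref{og10}]
Let $X$ be a hyperk\"ahler manifold of dimension $2n\geq4$ and let $G\leq\Bir(X)$ be finite.
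\begin{enumerate}
\item If $X$ is of $\KT n$--type, then $|G|\leq1966080$. Equality can occur if and only if $n=3$ or $n=5$.
\item If $X$ is of $\KT n$--type and $G\leq\Aut(X)$, then $|G|\leq174960$. Equality occurs for infinitely many $n$. For $n=3$ the sharp bound is $120960$.
\item The sharp bound for $|G|$ is $1966080$ for the type \textup{OG6}, and $39191040$ for the type \textup{OG10}.
\end{enumerate}
\end{introthm}

As in \cite{Kon,BHa}, we separate the stable symplectic subgroup from the remaining symmetries, which act on its invariant lattice. For the two infinite series we do this in the Mukai lattice, so that $n$ enters only through the length of the Mukai vector. The largest groups then correspond to vectors in special position in a few lattices of rank four, which explains the binary forms above. Nonstable elements are essential: the values $1152$, $720$, $384$ and $192$ in Table~\ref{tab:ab} are realized using isometries that reverse the Mukai vector. We use some entries of the table of H\"ohn and Mason \cite{HM}, but no new computer calculation.\smallskip

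Section~\ref{sec:prelim} gathers the results on lattices and hyperk\"ahler manifolds that we need. Section~\ref{sec:stable} introduces the stable symplectic subgroup and studies the lattices $\bD_4$ and $\bA_4$. Sections~\ref{sec:kum}, \ref{sec:k3} and \ref{sec:og} treat the Kummer type, the type $\KT n$ and O'Grady's types. Section~\ref{sec:main} compares them.

\section{Preliminaries and notations}\label{sec:prelim}
This section fixes our conventions and states the results quoted from the literature.

\subsection{Lattice theory}
Lattices are even and nondegenerate. The root lattices $\bA_i,\bD_i,\bE_i$ and the Leech lattice $\LL$ are positive definite. We write $\bU$ for the hyperbolic plane, $[k]$ for the lattice spanned by a vector of square $k$, and $L(k)$ for $L$ with its form multiplied by $k$. The discriminant group is $D_L=L^\vee/L$, and $\ell(D_L)$ is its minimal number of generators. The group of \emph{stable} isometries $\bO^\#(L)$ is the kernel of $\bO(L)\to\bO(D_L)$. The divisibility $\dv(v,L)>0$ generates the ideal $(v,L)$. For $\Gamma\leq\bO(L)$, the invariant lattice is $L^\Gamma$ and the coinvariant lattice is $L_\Gamma=(L^\Gamma)^\perp$. We use freely the gluing of lattices and of their isometries \cite[\S\S1.4--1.6]{Nik}, and the fact that a root lattice of rank four is alone in its genus.

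\begin{lem}\label{det}
Let $M$ be a lattice.
\begin{enumerate}
\item If the reflection in a vector $\delta\in M$ preserves $M$, then $\det(\delta^\perp)$ divides $2\det M$.
\item Let $T\subset M$ be primitive and positive definite of rank two, and put $B=T^\perp$. Suppose that $h\in\bO(M)$ is trivial on $B$ and is a rotation of order $m\in\{3,4,6\}$ on $T$. Then $\det B$ divides $3\det M$. If $m=3$, then $T\simeq\bA_2(k)$ for some $k$ and $[M:T\oplus B]$ divides $3$. If $m=6$, then $T\simeq\bA_2(k)$ and $M=T\oplus B$.
\item Let $H\leq\bO(M)$ be finite and let $F\neq0$ be the eigenlattice of a character $H\to\{\pm1\}$. Every prime factor of $\det F$ divides $|H|\det M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $\delta$ primitive, of divisibility $d$. Then $|\delta^2|\in\{d,2d\}$ and $\det(\delta^\perp)=\delta^2\det M/d^2$.

(2) The projection of $M$ to $T_\Q$ lies in $(1-h)^{-1}T$. So $[M:T\oplus B]$ divides $3$, $2$, $1$ for $m=3$, $4$, $6$ respectively. Moreover $T\simeq\bA_2(k)$ if $m=3,6$, and $T\simeq[2k]^{\oplus2}$ if $m=4$. Now use $\det T\det B=[M:T\oplus B]^2\det M$.

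(3) For $p\nmid|H|$, the lattice $F\otimes\Z_p$ is an orthogonal summand of $M\otimes\Z_p$.
\end{proof}

\subsection{The Leech lattice}
The following embedding result goes back to \cite[Appendix B.2]{GHV}.

\begin{prop}\label{leech}
Let $S$ be a negative definite lattice without vectors of square $-2$, and let $\Gamma\leq\bO^\#(S)$ satisfy $S^\Gamma=0$.
\begin{enumerate}
\item If $\rk S+\ell(D_S)\leq24$, then $\Gamma$ embeds in $\bO(\LL)$ in such a way that $S(-1)\simeq\LL_\Gamma$ equivariantly.
\item If $\rk S+\ell(D_S)\leq25$, then $\Gamma$ embeds in $\bO(\LL)$ in such a way that the representations $S_\Q$ and $(\LL_\Gamma)_\Q$ are isomorphic.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) see \cite[Lemma 2.2]{FWZa} and \cite[Corollary 4.19]{MM}. For (2), embed $S$ primitively in $\bU\oplus\LL(-1)$ by \cite[Corollary 1.12.3]{Nik}, and let $\Gamma$ act trivially on $S^\perp$. A general positive vector of $S^\perp$ is orthogonal to no root, so $\Gamma$ preserves a Weyl chamber. It therefore fixes the Weyl vector $w$ of this chamber and acts on $w^\perp/\Z w\simeq\LL(-1)$ as required; see \cite[Chapter 27]{CS} and \cite[\S2.3]{MM}.
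\end{proof}

Let $K\subset\LL$ be the invariant lattice of a subgroup of $\bO(\LL)$, let $r=\rk K$, and put $S=K^\perp(-1)$. The pointwise stabilizer of $K$ is $\bO^\#(S)$, and $D_S$ is isometric to $D_K$.

\begin{prop}[{\cite[Table 1]{HM}}]\label{hm}
With this notation the following hold.
\begin{enumerate}
\item If $S\neq0$, then $\rk S\geq8$.
\item The order of $\bO^\#(S)$ is at most $6144$ if $r=5$, at most $1536$ if $r=6$, and at most $512$ if $r\geq7$.
\item Table~\ref{tab:hm} lists the four largest groups with $r=4$ and the two largest with $r=3$.
\item For the entries $99$, $101$, $102$ and $163$, the map $\bO(S)\to\bO(D_S)$ is surjective.
\end{enumerate}
\end{prop}

The last column of Table~\ref{tab:hm} gives a lattice $M_0$ whose discriminant form is opposite to that of $S$, as one checks from the genus of $K$.

\begin{table}[ht]
\caption{Large pointwise stabilizers in $\bO(\LL)$}\label{tab:hm}
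\centering\medskip
\renewcommand\arraystretch{1.25}
\begin{tabular}{r|c|r|c|c|c}
No. & $r$ & $|\bO^\#(S)|$ & $\bO^\#(S)$ & $K$ or its genus & $M_0$\\ \hline
99 & 4 & 245760 & & $\bD_4(2)$ & $\bD_4(2)$\\
100 & 4 & 30720 & & $\bA_4(2)$ & \\
101 & 4 & 29160 & $3^4{:}\mathcal A_6$ & $3^{+2}9^{+1}$ & $\bA_2(3)\oplus\bA_2$\\
102 & 4 & 20160 & $L_3(4)$ & $2_{\mathrm{II}}^{-2}3^{-1}7^{-1}$ & $\bA_2(2)\oplus\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$\\
162 & 3 & 10321920 & & $\bA_3(2)$ & \\
163 & 3 & 3265920 & $U_4(3)$ & $4_7^{+1}3^{+2}$ & $\bA_2^{\oplus2}\oplus[4]$
\end{tabular}
\end{table}

\begin{lem}\label{short}
Every nonzero $s\in S^\vee$ has $s^2\leq-2$ for the entry $99$, and $s^2\leq-1$ for the entry $163$.
\end{lem}
\begin{proof}
Let $c$ be the squared covering radius of $K$. There is $k\in K^\vee$ with $k^2\leq c$ and $s+k\in\LL$, so $|s^2|\geq4-c$. For $K=\bD_4(2)$ we have $c=2$. For the entry $163$, the lattice $K$ has determinant $36$ and minimum at least $4$. The product of the squares of a reduced basis is at most $2\det K=72$, so all three squares are $4$. Hence $c\leq(4+4+4)/4=3$.
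\end{proof}

\begin{lem}\label{weyl}
Let $S$ be negative definite of rank at most $7$. Then $\bO^\#(S)$ is the Weyl group generated by the reflections in the vectors of square $-2$. If moreover $\rk S\leq4$ and $\bO^\#(S)$ fixes no nonzero vector, then $S(-1)$ is a root lattice, and every class in $D_S$ has a representative of square at least $-2$.
\end{lem}
\begin{proof}
The Weyl group is stable. Let $g\in\bO^\#(S)$ preserve a Weyl chamber. Its coinvariant lattice $C$ is orthogonal to an interior point of the chamber, so it has no roots. Every element of $C^\vee$ is the projection of some $x\in S^\vee$, and $gx-x\in C$. Thus $g$ is stable on $C$. Propositions~\ref{leech}(1) and \ref{hm}(1) give $C=0$, which proves the first claim.

Under the additional assumptions, the roots span a sublattice $R(-1)$ of finite index. The largest minimal square of a discriminant class of $\bA_1,\bA_2,\bA_3,\bA_4,\bD_4$ is $\frac12,\frac23,1,\frac65,1$ respectively. So every class in $D_R$ has a representative of square at most $\frac12\rk R\leq2$. A proper even overlattice of $R$ would therefore contain new roots.
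\end{proof}

\subsection{Hyperk\"ahler manifolds}\label{sub:hk}
Let $X$ be a hyperk\"ahler manifold of known type, not necessarily projective, of dimension $2n\geq4$. Let $L=H^2(X,\Z)$, with its Beauville--Bogomolov--Fujiki form. The representation $\rho\colon\Bir(X)\to\bO(L)$ takes values in the monodromy group $\Mon^2$. This is contained in the group $\bO^+(L)$ of isometries preserving the orientation of positive three-spaces. For the types $\KT n$, $\Kum_n$, OG6 and OG10, the kernel of $\rho$ consists of automorphisms and has respective order
\[1,\qquad 2(n+1)^4,\qquad 256,\qquad 1,\]
by \cite{Bea,BNS,HT,MW}. We recall the monodromy groups, the numerical prime exceptional divisors (\emph{exceptional classes} for short) and, for the two series, the wall divisors. Let $\Pi\subset L_\R$ be a positive definite three-space.

\begin{itemize}
\item \emph{Type $\KT n$} \cite{Mar11,Mar13,BM}. Here $L=v^\perp$ in $\Lambda=\bU^{\oplus4}\oplus\bE_8(-1)^{\oplus2}$, where $v$ is primitive and $v^2=2n-2$. The group $\Mon^2$ consists of the elements of $\bO^+(L)$ which extend to $\Lambda$. The space $\Pi$ is orthogonal to an exceptional class if and only if $\Pi^\perp\cap\Lambda$ contains a vector $w$ with $w^2=-2$ and $(w,v)=0$, or with $w^2=0$ and $(w,v)\in\{1,2\}$. It is orthogonal to a wall divisor if and only if $\Pi^\perp\cap\Lambda$ contains some $w\neq0$ with $w^2\geq-2$ and $0\leq(w,v)\leq v^2/2$.

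\item \emph{Type $\Kum_n$} \cite{Mar23,MonM,Yos,KLM}. Here $L=v^\perp$ in $\Lambda=\bU^{\oplus4}$, where $v$ is primitive and $v^2=2n+2$. The group $\Mon^2$ consists of the elements of $\bO^+(L)$ which extend to isometries of $\Lambda$ of determinant $1$. The space $\Pi$ is orthogonal to an exceptional class if and only if $\Pi^\perp\cap\Lambda$ contains some $w$ with $w^2=0$ and $(w,v)\in\{1,2\}$. It is orthogonal to a wall divisor if and only if $\Pi^\perp\cap\Lambda$ contains some $w$ with $w^2\geq0$ and $0<(w,v)\leq v^2/2$.

\item \emph{Type} OG6 \cite{MR}. Here $L=\bU^{\oplus3}\oplus[-2]^{\oplus2}$ and $\Mon^2=\bO^+(L)$. The exceptional classes are the vectors of divisibility $2$ and square $-2$ or $-4$.

\item \emph{Type} OG10 \cite{Ono,MO}. Here $L=\bU^{\oplus3}\oplus\bE_8(-1)^{\oplus2}\oplus\bA_2(-1)$ and $\Mon^2=\bO^+(L)$. The exceptional classes are the vectors of square $-2$, and those of square $-6$ and divisibility $3$.
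\end{itemize}
For O'Grady's types we put $\Lambda=L$.

\begin{defin}
A \emph{pair} $(\Gamma,\Pi)$ consists of a finite group $\Gamma\leq\Mon^2$ and a positive definite three-space $\Pi\subset L_\R$ with an orthogonal decomposition $\Pi=P\oplus\R\kappa$, such that $\Gamma$ fixes $\kappa$ and acts on the plane $P$ by rotations. The pair is \emph{birational} if $\Pi$ is orthogonal to no exceptional class, and \emph{regular} if $\Pi$ is orthogonal to no wall divisor.
\end{defin}

\begin{prop}\label{torelli}
If $G\leq\Bir(X)$ is finite, then $\rho(G)$ belongs to a birational pair, which can be taken regular if $G\leq\Aut(X)$. Conversely, let $(\Gamma,\Pi)$ be a birational (resp.\ regular) pair with $P$ rational. Then some projective manifold of the given type has a group of birational (resp.\ regular) automorphisms of order $|\ker\rho|\cdot|\Gamma|$.
\end{prop}
\begin{proof}
This is a standard form of the Torelli theorem. Let $P$ be spanned by the real and imaginary parts of the symplectic form, and let $\kappa=\sum_{g\in G}g^*\kappa_0$ for a K\"ahler class $\kappa_0$. The class $\kappa$ pairs positively with every effective divisor, and an exceptional class of type $(1,1)$ has a nonzero effective multiple. So the pair is birational. If $G$ is regular, then $\kappa$ is K\"ahler, and it is orthogonal to no wall divisor of type $(1,1)$ \cite{AV,MonK}.

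Conversely, there is a marked manifold with period plane $P$ whose positive cone contains $\kappa$, and it is projective because $P$ is rational. The class $\kappa$ lies in an exceptional chamber (resp.\ a K\"ahler-type chamber). After changing the marked manifold within its fibre of the period map, this is the fundamental exceptional chamber (resp.\ the K\"ahler cone) \cite[\S5]{Mar11}. The elements of $\Gamma$ are Hodge monodromy operators preserving the chamber. By \cite[Theorems 1.3 and 1.6]{Mar11} they are induced by birational (resp.\ regular) automorphisms, and $\rho^{-1}(\Gamma)$ is the required group.
\end{proof}

\begin{prop}\label{known}
The following hold for finite symplectic groups.
\begin{enumerate}
\item A regular group of $\KT n$--type is stable \textup{\cite{Mon16,FWZb}}, and its coinvariant lattice $S$ satisfies $\rk S+\ell(D_S)<24$ \textup{\cite[Theorem 1.2]{FWZa}}.
\item A birational group of type \textup{OG6} is stable, and a regular one acts trivially on $L$ \textup{\cite{GOV}}.
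\item A regular group of type \textup{OG10} is trivial \textup{\cite[Theorem 1.1]{GGOV}}.
\end{enumerate}
\end{prop}

\section{The stable symplectic subgroup and its extensions}\label{sec:stable}
We now attach to a pair the data used in all the proofs, and examine them for the two most important invariant lattices.\bigskip

Let $(\Gamma,\Pi)$ be a pair. Let $\chi\colon\Gamma\to\mathbb C^\times$ describe the action on $P$, and let $m$ be the order of its image. The action on $D_L$ is given by a character $\varepsilon\colon\Gamma\to\{\pm1\}$, which we take to be trivial for the type $\KT2$. For the two series, we extend the action of $\Gamma$ to $\Lambda$ by $gv=\varepsilon(g)v$. Put
\[\Gamma_0=\ker\chi\cap\ker\varepsilon,\qquad H=\Gamma/\Gamma_0,\qquad S=\Lambda_{\Gamma_0},\qquad M=\Lambda^{\Gamma_0},\qquad r=\rk M.\]
The lattice $S$ lies in $\Pi^\perp\cap L$, so it is negative definite. As in the proof of Lemma~\ref{weyl}, we have $\Gamma_0\leq\bO^\#(S)$. The group $H$ embeds in $\mu_m\times\{\pm1\}$, hence
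\begin{equation}\label{basic}
|\Gamma|\leq 2m\,|\Gamma_0|.
\end{equation}
The representation $M_{\mathbb C}$ contains all Galois conjugates of $\chi$. It also contains the line $\mathbb C\kappa$ and, for the two series, the line $\mathbb Cv$. Thus, for $m\geq3$,
\begin{equation}\label{phi}
\varphi(m)\leq r-2\ \text{ for the two series},\qquad \varphi(m)\leq r-1\ \text{ for O'Grady's types}.
\end{equation}
Recall that $\varphi(m)\leq3$, $5$, $7$, $23$ implies $m\leq6$, $12$, $18$, $66$ respectively.

For the two series, the largest groups will have $r=4$. Then $M$ is positive definite and $M_\R=\Pi\oplus\R v$. If $d=\dv(v,M)$, then $M^\vee\cap\Q v=\Z v/d$. Since $\Lambda$ is unimodular, the vectors of $\Pi^\perp\cap\Lambda$ have the form
\begin{equation}\label{glue}
w=\tfrac kd\,v+s,\qquad k\in\Z,\quad s\in S^\vee,
\end{equation}
and every $k$ occurs. In particular $(w,v)\in(v^2/d)\Z$.

\begin{defin}
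Let $M$ be positive definite of rank four and let $v\in M$ be primitive. A subgroup $H\leq\bO(M)$ is \emph{adapted to $v$} if it preserves an orthogonal decomposition $M_\R=P\oplus\R\kappa\oplus\R v$, fixes $\kappa$, and acts on $P$ by rotations.
\end{defin}

An adapted group which does not contain the reflection in $v$ acts faithfully on $P$. It is then cyclic of order $1$, $2$, $3$, $4$ or $6$.

\begin{lem}\label{D4}
The lattice $\bD_4$ has a primitive vector of square $2N$ if and only if $4\nmid N$. Its divisibility is $1$ if $N$ is odd, and $2$ otherwise. The largest order $\nu(N)$ of a group adapted to such a vector is the first applicable value in the list
\[8\ \text{ if }N\in\{1,2\},\qquad 6\ \text{ if }N\in\{3,6\},\qquad 4\ \text{ if }N\in\cN_4,\qquad 3\ \text{ if }N\in\cN_3\cup2\cN_3,\qquad 2\ \text{ otherwise}.\]
\end{lem}
\begin{proof}
View $\bD_4$ as the vectors of $\Z^4$ with even coordinate sum. If $N$ is even, all coordinates of $v$ have the same parity, so $v\in2\bD_4^\vee$. If $4\mid N$, then $v\in2\bD_4$. Conversely, a vector of $2\bD_4^\vee$ has even $N$.

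The group $\bO(\bD_4)$ is the Weyl group of type $F_4$, whose roots are the vectors of square $2$ and $4$. The orthogonal complements of these roots are $\bA_1^{\oplus3}$ and $\bA_3$. By the three squares theorem, the first represents $2N$ primitively if $N\equiv2\pmod4$, and the second does so if $N$ is odd. If $\kappa$ is a root orthogonal to $v$, then minus the reflection in $\kappa$ generates an adapted group of order $2$.

If $v$ is a root of $F_4$, the stabilizer of $\R v$ is the product of the group generated by the reflection in $v$ and the symmetry group of a cube in $v^\perp$. A cyclic group of rotations of a cube has order at most $4$, so $\nu(1)=\nu(2)=8$.

For $N\geq3$ an adapted group is cyclic. Since it fixes $\kappa$, it lies in a parabolic subgroup of type $B_3$, $C_3$ or $A_2\times A_1$. The elements of order at least $3$ of these subgroups are the following.
\begin{itemize}
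\item Elements of order $3$ fixing $\bA_2$ or $\bA_2(2)$, and elements of order $4$ fixing $\bA_1^{\oplus2}$. These generate a group adapted to $v$ exactly when they fix $v$.
\item Elements with eigenvalues $\zeta,\bar\zeta,1,-1$. These generate a group adapted to $v$ exactly when $v$ spans the $(-1)$-eigenline. If $\zeta$ has order $3$ or $4$, this line is spanned by a root. If $\zeta$ has order $6$, the element is a Coxeter element of $B_3$ or $C_3$. The line is then a diagonal of the cube, spanned by a primitive vector of square $6$ or $12$.
\end{itemize}
This gives the remaining values of $\nu$.
\end{proof}

\begin{lem}\label{A4}
Let $N\geq3$. The lattice $\bA_4$ has a vector of square $2N$ and divisibility $1$. Consider primitive vectors $v\in\bA_4$ of square $2N$ and groups $H$ adapted to them. Then $H$ is cyclic, $\dv(v,\bA_4)\in\{1,5\}$, and:
\begin{enumerate}
\item order $6$ occurs if and only if $N=15$, and order $4$ if and only if $N=10$;
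\item order $3$ occurs if and only if $N\in\cN_{15}$;
\item order $2$ occurs if and only if $N\not\equiv0,\pm5\pmod{25}$ or $N\in\cN_4$;
\item if $5\mid N$, then a vector of divisibility $1$ has $|H|\leq2$, and equality is possible if and only if $N\in\cN_4$.
\end{enumerate}
\end{lem}
\begin{proof}
The lattice $\bA_4$ is alone in its genus and contains $\bU$ over every $\Z_p$, which proves the first claim. View $\bA_4$ as the vectors of $\Z^5$ with sum zero. Then $\bO(\bA_4)=\{\pm1\}\times\mathcal S_5$, and its only reflections are in vectors of square $2$. So $H$ is cyclic.

Let $R=\{x_1=x_2\}\subset\bA_4$. This is the only positive ternary lattice of determinant $10$, so primitive representability by $R$ is a local question. It contains $\bA_2\oplus\Z u$ with index $3$, where $u=(3,3,-2,-2,-2)$ has divisibility $5$ in $\bA_4$. Over $\Z_2$ and $\Z_5$, half its quadratic form is therefore $x^2+xy+y^2+15z^2$. This form represents every $2$-adic integer primitively. There is no condition at odd primes other than $5$, where $R$ is unimodular. The binary part is anisotropic modulo $5$. Hence $R$ represents $2N$ primitively if and only if $5\nmid N$ or $N\equiv\pm10\pmod{25}$. In the latter case every such vector has divisibility $5$ in $\bA_4$.

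Up to conjugacy, and because $N\geq3$, a generator of a nontrivial $H$ is one of the following.
\begin{itemize}
\item $-(12)$ or $(12)(34)$. Then $v\in R$, and for $-(12)$ every primitive $v\in R$ is allowed.
\item $-(12)(34)$. Then $v=(x,-x,y,-y,0)$ has divisibility $1$, and $N=x^2+y^2$.
\item $(123)$. Then $v$ lies in the invariant lattice $\left(\begin{smallmatrix}2&1\\1&8\end{smallmatrix}\right)$, which is contained in $R$.
\item $-(1234)$. Then $v=\pm(1,1,1,1,-4)\in R$.
\item $-(12)(345)$. Then $v=\pm u\in R$.
\end{itemize}
All four statements follow.
\end{proof}

\section{Finite groups for manifolds of Kummer type}\label{sec:kum}
In this section the deformation type is $\Kum_n$, and $N=n+1\geq3$, so that $v^2=2N$. We first construct large groups, and then show that no other coinvariant lattice does better.\bigskip

For any pair, Lemma~\ref{weyl} shows that $S=R(-1)$ for a root lattice $R$ of rank at most $4$, possibly zero. Since $\Gamma$ has determinant $1$ on $\Lambda$, the group $\Gamma_0$ lies in the rotation subgroup $W^+(R)$ of the Weyl group. We have $|\det M|=\det R$. If $\rk R=4$, then $M$ lies in the genus of $R$, so $M\simeq R$.

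\begin{lem}\label{kum4}
Let $R$ be a root lattice of rank four, let $v\in R$ be primitive of square $2N$, and put $d=\dv(v,R)$. For every group $H$ adapted to $v$ there is a pair with $M=R$, $S=R(-1)$ and $|\Gamma|=|W^+(R)|\cdot|H|$. Any pair with these $M$, $S$ and $v$ is regular if and only if $d=1$, and it is birational if $2N/d\geq3$.
\end{lem}
\begin{proof}
Realize $\Lambda$ as $\{(x,y)\in R^\vee\times R^\vee\mid x-y\in R\}$ with the form $x^2-y^2$. Take for $\Pi$ the complement of $v$ in the first factor, and let
\[\Gamma=\{(h,hg)\mid h\in H,\ g\in W^+(R)\}.\]
These isometries have determinant $1$ and preserve $\pm v$ and the orientation of $\Pi$. So $(\Gamma,\Pi)$ is a pair.

By \eqref{glue}, a pair is regular if $d=1$, and birational if $2N/d\geq3$. Suppose that $d>1$. By Lemma~\ref{weyl} there is a vector $w=v/d+s$ as in \eqref{glue} with $s^2\geq-2$. The even integer $w^2$ is greater than $-2$, hence nonnegative, and $0<(w,v)\leq v^2/2$. So the pair is not regular.
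\end{proof}

This way of producing a wall from a glue vector is due to Mongardi for the type $\KT n$ \cite[Proposition 31]{Mon16}; see also \cite{FWZa}. Root lattices already govern the symplectic groups of Kummer fourfolds in \cite{MTW} and the symmetries of torus sigma models in \cite{Vol}. In a few residue classes of $N$ we need a different construction.

\begin{lem}\label{kum96}
If $20\mid N$, there is a birational pair with $|\Gamma|=96$.
\end{lem}
\begin{proof}
Realize $\Lambda$ as the vectors $(x_1,\dots,x_4,y_1,\dots,y_4)$ of $\Z^8\cup(\frac12+\Z)^8$ with even sum, with the form $\sum x_i^2-\sum y_i^2$. Write $N=2pq$ with $p,q\geq2$ coprime. Let $v$ have $x_4=p+q$, $y_4=p-q$, and all other coordinates zero. It is primitive of square $2N$. Let $P$ be the $(x_1,x_2)$-plane and let $\kappa$ span the $x_3$-axis.

Consider the signed permutations which rotate $P$, fix $x_3$, multiply $x_4$ and $y_4$ by a common sign, and act arbitrarily on $y_1,y_2,y_3$. There are $4\cdot2\cdot48$ of them. Those with determinant $1$ and an even number of sign changes form a subgroup $\Gamma$ of index $4$. It preserves $\Lambda$, so $(\Gamma,\Pi)$ is a pair.

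A nonzero isotropic $w\in\Pi^\perp\cap\Lambda$ has integer coordinates with $|x_4|\geq|y_4|$ and $x_4\neq0$. After a change of sign, $x_4-y_4$ and $x_4+y_4$ are nonnegative, of the same parity, and not both zero. Hence $(w,v)=p(x_4-y_4)+q(x_4+y_4)\geq4$, and the pair is birational.
\end{proof}

\begin{prop}\label{others}
Let $(\Gamma,\Pi)$ be a pair with $R\neq\bD_4,\bA_4$.
\begin{enumerate}
\item We have $|\Gamma|\leq288$ if $N=3$, $|\Gamma|\leq144$ if $N=6$, and $|\Gamma|\leq108$ otherwise.
\item If $10\mid N$, then $|\Gamma|\leq96$. If in addition the pair is regular, then $|\Gamma|\leq60$.
\end{enumerate}
\end{prop}
\begin{proof}
We distinguish cases according to the rank of $R$.\smallskip

\emph{Rank four.} The lattice $M\simeq R$ is $\bA_3\oplus\bA_1$, $\bA_2^{\oplus2}$, $\bA_2\oplus\bA_1^{\oplus2}$ or $\bA_1^{\oplus4}$, and $|\Gamma_0|$ is at most $24$, $18$, $12$ or $8$ respectively. Thus $|\Gamma|\leq288$ by \eqref{basic} and \eqref{phi}.

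Let $N\geq4$. All reflections of these lattices are in vectors of square at most $6$, so $H$ is cyclic of order $m\leq6$. Hence $|\Gamma|\leq108$ unless $R=\bA_3\oplus\bA_1$ and $m=6$. In that case a generator acts on $\bA_3$ as minus a rotation of order $3$. The vector $v$ spans its axis, so $v^2=12$. This proves (1).

Let $10\mid N$. If $m\leq2$ or $R=\bA_1^{\oplus4}$, then $|\Gamma|\leq48$, so assume otherwise. By Lemma~\ref{det}(3), $\Z v$ is not an eigenlattice of $H$. Thus $\varepsilon=1$, and $v$ lies in the rank two lattice $F$ fixed by a rotation of order at least $3$. The possibilities are
\[\begin{array}{c|ccc}
R&\bA_3\oplus\bA_1&\bA_2^{\oplus2}&\bA_2\oplus\bA_1^{\oplus2}\\ \hline
F&[12]\oplus[2]\ \text{ or }\ [4]\oplus[2]&\bA_2&\bA_2\ \text{ or }\ \bA_1^{\oplus2}.
\end{array}\]
A primitive vector of $\bA_2$ has odd $N$, so $F\neq\bA_2$, and therefore $|\Gamma|\leq96$. The other three lattices $F$ lie in $2R^\vee$. So $v$ has even divisibility, and the pair is not regular by Lemma~\ref{kum4}.\smallskip

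\emph{Rank three.} Now $M$ has signature $(4,1)$ and $m\in\{1,2,3,4,6\}$. If $m\leq2$ or $R=\bA_1^{\oplus3}$, then $|\Gamma|\leq48$. So let $m\geq3$, and let $R$ be $\bA_3$ or $\bA_2\oplus\bA_1$, with $|\Gamma_0|\leq12$ or $6$ respectively. Let $\eta$ be the real character by which $H$ acts on the negative line of $M_\R$ orthogonal to $\Pi\oplus\R v$. The plane $P$ is rational. Put $T=P\cap M$ and $B=T^\perp\subset M$. Then $H$ acts on $B_\R$ through the characters $1,\varepsilon,\eta$.

Suppose first that $R=\bA_3$, and that some $h\in H$ has $\varepsilon(h)=1$ and $\chi(h)$ of order $6$. Since $3\nmid\det M$, Lemma~\ref{det}(2) forces $\eta(h)=-1$. So $F=M^h$ is positive definite of rank two and contains $v$. Lemma~\ref{det}(2) for $h^2$ gives $\det B\mid12$, and then Lemma~\ref{det}(1) gives $\det F\mid24$. As $F$ is also the invariant lattice of the involution $h^3$, Lemma~\ref{det}(3) shows that $\det F$ is a power of $2$. Hence $F$ is $\bA_1^{\oplus2}$ or $[2]\oplus[4]$.

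We claim that the first case is impossible. There $\det B$ is even and $\det T\det B$ divides $36$, so $T\simeq\bA_2$. Applying Lemma~\ref{det}(2) to $M\cap(\Pi\oplus\R v)$ shows that this primitive sublattice is $\bA_2\oplus\bA_1^{\oplus2}$. Its complement in $\Lambda$ lies in the genus of $(\bA_2\oplus\bA_1^{\oplus2})(-1)$, hence is isometric to it. But the complement contains $S=\bA_3(-1)$, a contradiction.

So $F=[2]\oplus[4]$, and $N=x^2+2y^2$ with $x,y$ coprime. In particular $5\nmid N$. The reflections of $F$ are in vectors of square at most $4$, so no element of $H$ reverses $v$. Thus $|H|=6$ and $|\Gamma|\leq72$.

In all remaining cases either $R=\bA_2\oplus\bA_1$ or $|H|\leq8$, so $|\Gamma|\leq96$. Suppose that $10\mid N$ and $|\Gamma|>60$; we must find a wall. We have $|H|\geq6$, and $\varepsilon\neq1$, since otherwise we would be in the case just treated. By Lemma~\ref{det}(3), the $\varepsilon$-eigenlattice $F\subset M$ is not $\Z v$. So $\eta=\varepsilon$, and $F$ is a hyperbolic lattice of rank two which contains $v$ and is orthogonal to $\Pi$. The kernel of $\varepsilon$ in $H$ is cyclic of order at least $3$ and acts trivially on $B$. Lemma~\ref{det}(1) and (2) now give
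\[\Delta:=|\det F|\leq6\,|\det M|\leq36<4N.\]
Choose a basis $v,w$ of $F$ such that $t=(w,v)$ satisfies $0\leq t\leq N$. Then $w^2=(t^2-\Delta)/2N>-2$. Hence $w^2\geq0$ and $t>0$, and the pair is not regular.\smallskip

\emph{Rank at most two.} If $\Gamma_0=1$, then $m\leq18$ and $|\Gamma|\leq36$. Otherwise $R$ has rank two, $|\Gamma_0|\leq3$ and $\varphi(m)\leq4$. So $|\Gamma|\leq72$, and $|\Gamma|>60$ only if $H=\mu_{12}\times\{\pm1\}$. In that case the conjugates of $\chi$ occupy four of the six dimensions of $M$, and $\Z v$ is the $\varepsilon$-eigenlattice. Then $5\nmid N$ by Lemma~\ref{det}(3).
\end{proof}

\begin{thm}\label{kummer}
Let $n\geq2$ and $N=n+1$. As $X$ ranges over the manifolds of $\Kum_n$--type, the largest order of a finite subgroup of $\Aut(X)$ is $a(N)N^4$, and that of a finite subgroup of $\Bir(X)$ is $b(N)N^4$.
\end{thm}
\begin{proof}
We compute the maximum of $2|\Gamma|$ over regular pairs and over birational pairs. This suffices by Proposition~\ref{torelli}, since $P$ can be taken rational in all the constructions above.

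We have $|W^+(\bD_4)|=96$ and $|W^+(\bA_4)|=60$. For these two lattices, the condition $2N/d\geq3$ of Lemma~\ref{kum4} always holds: for $\bD_4$ we have $d\leq2$, and for $\bA_4$ the case $d=5$ forces $N\geq10$. By Lemma~\ref{D4}, the lattice $\bD_4$ occurs exactly when $4\nmid N$. It contributes $192\,\nu(N)$, by a pair which is regular exactly when $N$ is odd. The lattice $\bA_4$ contributes $120|H|$, with $H$ as in Lemma~\ref{A4}.

Consider regular pairs. Here $\bA_4$ contributes at most $360$, so $\bD_4$ does better for odd $N$. For even $N$, Lemma~\ref{A4} gives the rows $360$, $240$ and $120$ of Table~\ref{tab:ab}. Thus the best of the two contributions is $a(N)$.

Consider birational pairs. If $4\nmid N$, then $\bA_4$ does better than $\bD_4$ only for $N=15$, where it gives $720$; for $N=10$ we have $480<768$. If $4\mid N$, then $N\notin\cN_4$, and Lemma~\ref{A4} gives the rows $360$ and $240$. In the remaining cases $20\mid N$ and $\bA_4$ gives only $120$, while Lemma~\ref{kum96} gives $192$. Thus the best of these contributions is $b(N)$.

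Finally, $a(3)=b(3)=1152$, both $a(6)$ and $b(6)$ are at least $360$, and both constants are at least $240$ unless $10\mid N$. By Proposition~\ref{others}, no other lattice $R$ gives a larger value.
\end{proof}

\section{Finite groups for manifolds of \texorpdfstring{$\KT n$}{K3[n]}--type}\label{sec:k3}
Here the Leech lattice replaces the root lattices. The largest group in the list of \cite{BMW} has order $245760$. We show that it extends with index $8$ in dimension six, and that no value of $n$ allows a larger group.

\begin{thm}\label{k3n}
Let $n\geq2$, let $X$ range over the manifolds of $\KT n$--type, and let $G\leq\Bir(X)$ be finite.
\begin{enumerate}
\item If $n\equiv3,5,7\pmod8$, the largest value of $|G|$ is $245760\,\nu\bigl(\frac{n-1}2\bigr)$, with $\nu$ as in Lemma~\ref{D4}. This is $1966080$ for $n=3,5$, it is $1474560$ for $n=7,13$, and it is at most $983040$ otherwise. For all other $n$ we have $|G|\leq368640$.
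\item If $G\leq\Aut(X)$ or $n=2$, then $|G|\leq174960$. This order is attained by a regular group whenever all prime factors of $n-1$ are congruent to $1$ modulo $3$.
\item For $n=3$, the largest order of a regular group is $120960$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Upper bounds.} Let $(\Gamma,\Pi)$ be the pair attached to $G$. The lattice $S$ has no vectors of square $-2$, and it is primitive in the unimodular lattice $\Lambda$ of rank $24$. By Proposition~\ref{leech}(1) it is one of the lattices of Proposition~\ref{hm}, with the same $r\geq4$. If $r\geq5$, then \eqref{basic} and \eqref{phi} give
\[|\Gamma|\leq\max\{6144\cdot12,\ 1536\cdot24,\ 512\cdot132\}=73728,\]
which is below all the stated bounds. So let $r=4$. Then $H$ is adapted to $v$ and $m\leq6$.

For the entries $99$ and $100$, the $2$-part of $D_M$ has length four, so $M=M'(2)$ for an integral form $M'$. The discriminant form takes integer values on the elements of order $2$, as it does for $K$. Hence $M'$ is even. It has determinant $4$ or $5$, so $M\simeq\bD_4(2)$ or $M\simeq\bA_4(2)$ respectively. In both cases $4\mid v^2$, so $n$ is odd. For the entry $99$, Lemma~\ref{D4} with $N=(n-1)/2$ gives $n\equiv3,5,7\pmod8$ and $|H|\leq\nu(N)$. All other entries give $|\Gamma|\leq30720\cdot12=368640$. Since $\nu\geq2$, the bounds in (1) follow.

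If $G$ is regular, Proposition~\ref{known}(1) shows that $H$ is cyclic of order $m$, and it excludes the entries $99$ and $100$. The same conclusions hold if $n=2$, because then $\varepsilon=1$ and $n$ is even. Hence $|\Gamma|\leq29160\cdot6=174960$. For the entry $101$, the lattice $M$ lies in the genus of $\bA_2(3)\oplus\bA_2$, so no vector of $M$ has square congruent to $1$ modulo $3$. This entry therefore cannot occur for $n=3$, and there a regular group has order at most $20160\cdot6=120960$.\smallskip

\emph{Constructions.} Let $S$ be the entry $99$, $101$ or $102$, and let $M=M_0$ as in Table~\ref{tab:hm}. Gluing $M$ and $S$ gives an even unimodular lattice of signature $(4,20)$, which we identify with $\Lambda$. Let $v\in M$ be primitive of square $2n-2$, let $\Pi=v^\perp\subset M_\R$, and let $H$ be adapted to $v$, with $P$ rational. By Proposition~\ref{hm}(4), the group
\[\Gamma=\{g\in\bO(\Lambda)\mid g(M)=M,\ g|_M\in H\}\]
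has order $|\bO^\#(S)|\cdot|H|$. If $n\geq3$ or $H$ fixes $v$, it acts faithfully on $L=v^\perp$, and $(\Gamma,\Pi)$ is a pair.

For (1), take the entry $99$, with $v$ and $H$ given by Lemma~\ref{D4}. The lattice $\Pi^\perp\cap L=S$ has no vectors of square $-2$. An isotropic vector $w$ as in \eqref{glue} with $(w,v)=t\in\{1,2\}$ would have $s^2=-t^2/v^2\in[-1,0)$. This is excluded by Lemma~\ref{short}, so the pair is birational.

For (2), take the entry $101$. The assumption on $n-1$ provides a primitive vector $v$ of square $2n-2$ in the summand $\bA_2$. It has divisibility $1$ because $3\nmid v^2$. Let $H$ be the group of six rotations of $\bA_2(3)$. For (3), take the entry $102$, let $v$ be the second basis vector of $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$, and let $H$ be the group of six rotations of $\bA_2(2)$. Again $v$ has divisibility $1$. In both cases $\Pi^\perp\cap\Lambda=\Z v\oplus S$ by \eqref{glue}, so the pair is regular.

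Proposition~\ref{torelli} turns these pairs into the required groups.
\end{proof}

\section{Finite groups for O'Grady's manifolds}\label{sec:og}
For the two sporadic types the regular groups are small, while the birational groups can be very large. Recall that $\Lambda=L$ is now not unimodular.

\begin{thm}\label{og6}
For the type \textup{OG6}, a finite group of automorphisms has order at most $4608$. The largest order of a finite group of birational automorphisms is $1966080$.
\end{thm}
\begin{proof}
Let $(\Gamma,\Pi)$ be the pair attached to a finite group. By Proposition~\ref{known}(2) we have $|\Gamma|=m|\Gamma_0|$, and $\Gamma_0=1$ in the regular case. Since $m\leq18$, a regular group has order at most $256\cdot18=4608$.

In general we must show that $|\Gamma|\leq7680$. By Lemma~\ref{weyl}, $\Gamma_0$ lies in the Weyl group of $S$, and $\rk S\leq5$. If $\rk S\leq4$, then $|\Gamma|\leq192\cdot18<7680$. If $\rk S=5$, then $r=3$ and $m\in\{1,2,3,4,6\}$. Either $|\Gamma_0|\leq720$, and we are done, or the root system of $S$ is $\bD_5$ and $|\Gamma_0|\leq1920$. In the latter case $\det M$ is a power of $2$, so $m\neq6$ by Lemma~\ref{det}(2). Thus $|\Gamma|\leq1920\cdot4=7680$.

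For the example, let $M=[2]\oplus[2]\oplus[4]$, with basis $e_1,e_2,\kappa$. Let $S=\bD_5(-1)$, and let $s\in S^\vee$ be a vector of square $-\frac54$ generating $D_S$. Adjoin to $M\oplus S$ the isotropic vector $\frac12(e_1+e_2)+\frac14\kappa+s$. The resulting lattice has signature $(3,5)$. Its discriminant group is generated by the two orthogonal classes $\frac12(e_i+\kappa)$, of square $-\frac12$ modulo $2$. So it is isometric to $L$. The Weyl group of $S$ and the rotation of order $4$ of the plane $\langle e_1,e_2\rangle$ generate a subgroup of $\bO^+(L)$ of order $7680$, which forms a pair with $\Pi=M_\R$. As $L$ projects onto $S^\vee$, every primitive vector of $S$ has divisibility $1$ in $L$. Hence the pair is birational.
\end{proof}

\begin{thm}\label{og10}
For the type \textup{OG10}, a finite group of automorphisms has order at most $66$. The largest order of a finite group of birational automorphisms is $39191040=12\,|U_4(3)|$.
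\end{thm}
\begin{proof}
The first claim follows from Proposition~\ref{known}(3) and \eqref{phi}.

Let $(\Gamma,\Pi)$ be a birational pair. The lattice $S$ has no vectors of square $-2$. Since $|D_L|=3$, the $p$-part of $D_S$ has length at most $r$ for $p\neq3$, and at most $r+1$ for $p=3$. By Proposition~\ref{leech}(2), the group $\Gamma_0$ acts faithfully on $\LL$ with an invariant lattice of rank $r$. If $r\geq4$, then $|\Gamma|\leq245760\cdot132<39191040$. If $r=3$, then $m\leq6$, and it suffices to show that $|\Gamma_0|\leq3265920$. Suppose not. Then $\Gamma_0$ lies in the group of the entry $162$, of order $2^{15}\cdot315$.

Assume first that $\ell(D_S)=4$. A Sylow $2$-subgroup $Q\leq\Gamma_0$ acts trivially on $D_S\otimes\mathbb F_3$, which is a four-dimensional quotient of $S^\vee\otimes\mathbb F_3$. Since $|Q|$ is prime to $3$, this gives $\rk S^Q\geq4$, and hence $\rk\LL^Q\geq7$. By Proposition~\ref{hm}(2) we get $|\Gamma_0|\leq512\cdot315$, a contradiction.

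Assume now that $\ell(D_S)\leq3$. By Proposition~\ref{leech}(1), $S(-1)$ is the complement of $K=\bA_3(2)$ in $\LL$. Reduce all lattices modulo $2$, with the quadratic form $x^2/2$. The space $\LL/2\LL$ has Arf invariant $0$, whereas $L/2L$ has Arf invariant $1$ because of the summand $\bA_2(-1)$. Put $V=S/2S$. Its orthogonal space in $\LL/2\LL$ is $K/2K$, on which the quadratic form vanishes. So the radical $V_0$ of $V$ is three-dimensional and totally singular, and $V/V_0$ has Arf invariant $0$. But $V$ also has codimension three in $L/2L$, so there $V=V_0^\perp$. Hence $V/V_0$ has Arf invariant $1$, a contradiction. This proves the upper bound.

For the example, let $S$ be the entry $163$ and let $M=\bA_2\oplus[4]$. By Table~\ref{tab:hm},
\[D_S\simeq D_{M(-1)}\oplus D_{\bA_2(-1)}.\]
Gluing $M$ to $S$ along the first summand gives a lattice of signature $(3,21)$ with discriminant form $D_{\bA_2(-1)}$, which is isometric to $L$. Let $\Pi=M_\R$. Let $\Gamma$ consist of the isometries of $L$ which preserve $M$, rotate $\bA_2$ and fix $[4]$. Each of the six rotations prescribes the action on the first summand of $D_S$, and leaves a choice of sign on the second. By Proposition~\ref{hm}(4), we get $|\Gamma|=6\cdot2\cdot3265920$.

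The lattice $S$ has no vectors of square $-2$. A vector of $S$ of square $-6$ and divisibility $3$ in $L$ would give an element of $S^\vee$ of square $-\frac23$, contrary to Lemma~\ref{short}. So $(\Gamma,\Pi)$ is a birational pair, and Proposition~\ref{torelli} concludes the proof.
\end{proof}

\section{The most symmetric hyperk\"ahler manifolds}\label{sec:main}
It remains to compare the four deformation types in each dimension.

\begin{thm}\label{main}
The functions $A$ and $B$ take the following values for $2\leq n\leq7$:
\[\begin{array}{c|cccccc}
n&2&3&4&5&6&7\\ \hline
A(n)&174960&120960&480000&466560&1382976&983040\\
B(n)&174960&1966080&480000&39191040&1382976&1474560
\end{array}\]
Moreover, $A(n)=a(n+1)(n+1)^4$ for $n\geq4$, and $B(n)=b(n+1)(n+1)^4$ for $n\notin\{2,3,5,7\}$. Each maximum is attained on a projective manifold.
\end{thm}
\begin{proof}
For $n=2,\dots,7$, Theorem~\ref{kummer} gives the largest regular orders
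\[93312,\quad 92160,\quad 480000,\quad 466560,\quad 1382976,\quad 983040\]
for the Kummer type. The birational orders are the same, except that one gets $1492992$ for $n=5$. Comparison with Theorems~\ref{k3n}, \ref{og6} and \ref{og10} yields the table.

For $n\geq8$ only the two series occur. We have $a(N)N^4\geq120\cdot9^4>174960$ for $N\geq9$. Further, $b(9)=384$, $b(10)=768$, and $b(N)\geq192$ for $N\geq11$, so $b(N)N^4>1966080$ for all $N\geq9$. By Theorem~\ref{k3n}, both maxima are therefore given by the Kummer type. All the examples come from Proposition~\ref{torelli} and are projective.
\end{proof}

\begin{cor}\label{hurwitz}
Let $X$ be a hyperk\"ahler manifold of known type and dimension $2n\geq6$. Every finite group $G\leq\Aut(X)$ satisfies
\[|G|\leq768\,\chi(\mathcal O_X)^4.\]
Equality is attained in dimension $2n$ if and only if all prime factors of $n+1$ are congruent to $1$ modulo $4$. If $n\neq3,5$, the inequality also holds for finite subgroups of $\Bir(X)$.
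\end{cor}
\begin{proof}
This follows from Theorem~\ref{main} and Table~\ref{tab:ab}, since the odd elements of $\cN_4$ are the products of primes congruent to $1$ modulo $4$.
\end{proof}

\begin{rmk}
The extremal manifolds constructed here have maximal Picard rank, with transcendental lattice $P\cap L$. The sixfold realizing $A(3)$ is of $\KT3$--type. Its group is an extension of $\mu_6$ by $L_3(4)$, its transcendental lattice is $\bA_2(2)$, and its invariant polarization has square $28$. The value $B(3)$ is realized both by the type $\KT3$ and by the type OG6. The tenfold realizing $B(5)$ has transcendental lattice $\bA_2$, and its group is an extension of $\mu_6\times\{\pm1\}$ by $U_4(3)$.
\end{rmk}

\end{document}
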